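\documentclass[final,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dynamic Event-Triggered Coordination \\ With an Arbitrary Minimum Inter-Event Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies average consensus for single integrators that apply a fixed Laplacian control law to their most recently broadcast states, so that only the broadcast times can be designed. Berneburg and Nowzari showed that an agent of weighted degree $d_i$ can be guaranteed any minimum inter-event time below $1/d_i$, and proposed changing the graph when the hardware is slower than this. We remove the limit entirely. A single triggering rule, in which each agent knows only its own weights and its own minimum period, respects arbitrary minimum periods and reaches consensus exponentially fast on every strongly connected digraph. It tolerates sufficiently small detection delays and clock drift. With exact timing, a second rule reaches exact consensus in a time that does not depend on the initial state, and then stops communicating. Conversely, if the digraph is not strongly connected, then even centralized scheduling fails for large minimum periods. These are feasibility results. Our rules have very large transients, and we show that some overshoot is unavoidable.
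\end{abstract}

\section{Introduction}

Agents that coordinate over a shared network cannot communicate continuously. In event-triggered coordination, each agent decides from local data when to broadcast its state, and its neighbors use that value until the next one arrives. The standard test case is average consensus of single integrators \cite{OM}, whose event-triggered history is surveyed in \cite{NGC}.

Real devices need a certain time between two broadcasts, so a triggering rule should come with a minimum inter-event time (MIET). The distributed rules in \cite{DFJ} do not exclude an accumulation of events. Those in \cite{SDJ,YLDJ} do, but do not in general give both a positive MIET and exact convergence. Both properties are obtained in \cite{DAH}, using global parameters, and in \cite{DP}, where agents act in pairs. Periodic schemes, including asynchronous ones \cite{MXS}, obtain a MIET from a sufficiently short sampling period.

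The closest work to ours is that of Berneburg and Nowzari \cite{BN}. They ask for a distributed trigger that achieves average consensus when each agent $i$ has a prescribed minimum period $\tau_i$. Their algorithm guarantees a MIET of $\sigma_i/d_i$ for any chosen $\sigma_i\in(0,1)$, where $d_i$ is the weighted degree. The broadcast values reach agreement, and so do the states once a maximum inter-event time is added. This answers the question when $\tau_i<1/d_i$ for all $i$. For larger periods they propose redesigning the graph.

Other results on long inter-event times change the input. Liu, Ji and Zhang \cite{LJZ} allow any sampling period $h$ by multiplying the input of agent $i$ by a gain of order $1/(hd_i)$, which in general also changes the consensus value. Positive MIETs have since been proved for adaptive inputs \cite{XDWS} and for distributed observers \cite{LLL}. We know of no result that allows arbitrary periods with the original input. There is reason to doubt that one exists: for a Laplacian $L$, synchronous sampling with period $h$ multiplies the state by $I-hL$, which is unstable for large $h$.

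\emph{Statement of contributions:} We solve the problem of \cite{BN} for all values of the $\tau_i$, without changing the weights, the input or the content of the messages. First, we give a rule that converges exponentially on every strongly connected digraph. It uses no identifiers and no global parameters, and it survives small timing errors. Second, under exact timing, we obtain exact consensus in fixed time with finitely many broadcasts. Third, we show that strong connectivity is necessary. The main new step is a way to carry out a prescribed displacement of the network purely by timing broadcasts that are far apart.

Several supporting ideas are borrowed. Conveying information by the time of an event is studied in \cite{KTCF}, and relaying a signal on receipt is standard in beeping networks \cite{DBB}. We adapt the zooming technique of \cite{BL}, and the computation of a consensus value from a local time series in \cite{SH,YSSBG}.

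\section{Preliminaries}

Throughout, $\|\cdot\|$ is the maximum norm and $\one$ is the vector of ones.

\paragraph*{Graph Theory}
Let $\mathcal G$ be a weighted digraph on $N\ge2$ vertices. We have $w_{ij}>0$ if $j$ is an out-neighbor of $i$, meaning that $i$ hears $j$, and $w_{ij}=0$ otherwise. Put $d_i=\sum_jw_{ij}$ and $(Lv)_i=\sum_jw_{ij}(v_i-v_j)$. With $\Lambda=2\max_id_i$ we have $\|Lv\|\le\Lambda\|v\|$.

Suppose that $\mathcal G$ is strongly connected. By the Perron--Frobenius theorem, the kernel of $L$ is spanned by $\one$, there is a unique positive $\pi$ with $\pi^TL=0$ and $\pi^T\one=1$, and $e^{-tL}\to\one\pi^T$ as $t\to\infty$. If $\mathcal G$ is weight-balanced, then $\pi=\one/N$. The matrix $L$ is invertible on $\pi^\perp=\{v:\pi^Tv=0\}$, so there is a $\kappa>0$ such that, for all $v$,
\begin{equation}\label{eq:kappa}
\|v-(\pi^Tv)\one\|\le\kappa\|Lv\|.
\end{equation}
With $\pi_{\min}=\min_i\pi_i$ we also have
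\begin{equation}\label{eq:oneside}
\|v-(\pi^Tv)\one\|\le\pi_{\min}^{-1}\big(\max_iv_i-\pi^Tv\big).
\end{equation}
Indeed, if $v\in\pi^\perp$ then $-\pi_jv_j=\sum_{i\ne j}\pi_iv_i\le\max_iv_i$.

\section{Problem Formulation}

Agent $i$ has a state $x_i\in\mathbb R$, which it broadcasts at times $0=t_0^i<t_1^i<\cdots$. This sequence may be finite. The closed loop is
\begin{equation}\label{eq:dyn}
\dot x=-L\hat x,\qquad \hat x_i(t)=x_i(t^i_\ell)\ \text{ on }[t^i_\ell,t^i_{\ell+1}).
\end{equation}
On a strongly connected digraph, $\bar x=\pi^Tx$ is constant. In the weight-balanced case it is the average of the initial states.

Agent $i$ knows $\tau_i$, its weights $w_{ij}$, its own $x_i$ and $\hat x_i$, and the messages it receives from its out-neighbors. It notices a message even if the value in it is unchanged. It may keep internal variables, including a timer started at $t=0$. The algorithm of \cite{BN} has one scalar internal variable per agent, whereas ours has several. We call a rule \emph{fully distributed} if all agents run the same rule on these data alone. In particular, no agent knows $N$ or the periods of the others.

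\begin{problem}[Consensus with Arbitrary MIET]\label{pr:main}
Given periods $\tau_1,\dots,\tau_N>0$, find a fully distributed rule such that, from every initial state, $x(t)\to\bar x\one$ and
\begin{equation}\label{eq:miet}
t^i_{\ell+1}-t^i_\ell\ge\tau_i\quad\text{for all $i$ and $\ell$.}
\end{equation}
\end{problem}

For weight-balanced digraphs this is \cite[Problem III.2]{BN}. We write $\tau_{\max}=\max_i\tau_i$. Timing is taken to be exact until Section~\ref{se:robust}.

\section{Dynamic Event-Triggered Algorithm Design}

Because $L\one=0$, for every number $c$ we have
\begin{equation}\label{eq:int}
x(T)=x(0)-L\int_0^T(\hat x-c\one)\,dt.
\end{equation}
If all held values $\hat x_i$ are close to $c$, the network therefore moves slowly, however far $c$ is from the states. Long silences are then harmless. An agent cannot choose the value that it sends, but it can wait until its state passes through the value that it wants.

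Suppose that the agents share an integer $n$ and a level $c$, and that agent $i$ wants the $i$th entry of the integral in \eqref{eq:int} to equal $g_i$ at $T=n^7$. Using its timer $s$, it computes
\begin{equation}\label{eq:eta}
\eta_i(s)=g_i-\int_0^s(\hat x_i-c)\,ds',\quad p_i(s)=c+\frac{\eta_i(s)}{n^7-s}.
\end{equation}
Holding the value $p_i(s)$ from time $s$ on would meet the target exactly. This suggests the \emph{steering rule}:
\begin{equation}\label{eq:steer}
\text{broadcast at the first $s\in[4n,n^6]$ with $x_i\ge p_i$.}
\end{equation}
We call this broadcast \emph{latching}. If all agents latch with $x_i=p_i$, then $x(n^7)=x(0)-Lg$. The choice $g=(x(0)-a\one)/n$, for any common $a$, gives the stable step $I-L/n$.

We place $c$ above all the states. The instability caused by holding stale values then carries some agent up to the level. Once it has latched, it pulls up the agents that hear it, and a wave of latching crosses the network, much as in the burning procedure for sandpiles \cite{Dhar}. Lemma~\ref{lem:steer} shows that the wave reaches every agent.

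\subsection*{Algorithm Synthesis}

The agents must still agree on $n$ and $c$. They maintain a common interval $[a-\rho,a+\rho]$, intended to contain the states, and take $c=a+n^3\rho$. In each round they hold a \emph{vote}. Every agent chooses a digit and waits that many seconds before broadcasting, unless it hears a neighbor first, in which case it broadcasts at once. The time of the resulting cascade tells everyone the smallest digit. The result determines whether they steer, narrow the interval, widen it, or double $n$. Table~\ref{tab:alg} gives the details. The exponents are chosen to keep the proofs short.

\begin{table}[htb]
\centering
\framebox[.97\linewidth]{\parbox{.92\linewidth}{
Agent $i$ starts with $n=16$, $a=0$, $\rho=1$, $m=0$, in \emph{search} mode. It waits $64$ seconds and then repeats the following round, setting $s=0$ at the start of each one.

\smallskip
The agent is \emph{ready} if $n\ge\max\{\tau_i,2d_i\}$. If it is not ready, it stays silent, takes $q=0$ and performs only step 4.

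\smallskip
\textbf{1. Roll call.} At $s=0$, record $y_i=x_i$ and test whether
\[
|y_i-a|\le\theta\rho\quad\text{and}\quad|\hat x_i-a|\le n^4\rho,
\]
where $\theta=3/4$ in search mode and $\theta=1$ in \emph{track} mode. Then broadcast.

\smallskip
\textbf{2. Digit.} At $s=1$, choose $q_i$ by the first case that applies.
\begin{itemize}
\item $q_i=0$ if some out-neighbor was not heard in the last two seconds, or if the mode is track and either the test failed or $m>n^2$.
\item $q_i=1$ if the test failed.
\item $q_i=2$ if $|(L\hat x)_i|>\rho/n^3$.
\item $q_i=5+k$ otherwise, where $k\in\{-2,\dots,2\}$ is an integer nearest to $2(y_i-a)/\rho$.
\end{itemize}

\textbf{3. Vote.} Broadcast once, at $s=2n+q_i$ or on hearing an out-neighbor at some $s>2n-\frac12$, whichever comes first. Let $q$ be an integer nearest to $s-2n$ at that moment. If $q\ne0$, reset $s$ to $2n+q$.

\smallskip
\textbf{4. Action.} The round ends at $s=n^7$ if $q=2$, and at $s=4n$ otherwise. Assignments take effect at its end.
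\begin{itemize}
\item $q=0$ (\emph{restart}): $n\leftarrow2n$, $m\leftarrow0$, mode $\leftarrow$ search.
\item $q=1$ (\emph{widen}): $\rho\leftarrow e^{5n^2}\rho$.
\item $q=2$ (\emph{steer}): follow \eqref{eq:steer} with $c=a+n^3\rho$ and $g_i=(y_i-a)/n$; then $m\leftarrow m+1$, mode $\leftarrow$ track.
\item $q\ge3$ (\emph{narrow}): $a\leftarrow a+(q-5)\rho/2$, then $\rho\leftarrow\rho/2$, $m\leftarrow0$, mode $\leftarrow$ track.
\end{itemize}
}}
\caption{Coordination algorithm with an arbitrary MIET.}\label{tab:alg}
\end{table}

\section{Main Results}

The first two theorems together solve Problem~\ref{pr:main}. They extend \cite[Theorems V.1 and V.3]{BN} from $\tau_i<1/d_i$ to all periods.

\begin{theorem}[Arbitrary MIET]\label{th:miet}
For any $\tau_1,\dots,\tau_N>0$, the algorithm in Table~\ref{tab:alg} satisfies \eqref{eq:miet}.
\end{theorem}

\begin{theorem}[Global Exponential Convergence]\label{th:conv}
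Let $\mathcal G$ be strongly connected and let $\tau_1,\dots,\tau_N>0$ be arbitrary. There is a $\lambda>0$, depending only on $L$ and $\tau_{\max}$, with the following property. For each $R>0$ there is an $M_R$ such that, under the algorithm in Table~\ref{tab:alg}, $\|x(0)\|\le R$ implies
\begin{equation}\label{eq:conv}
\|x(t)-\bar x\one\|\le\min\big\{M_Re^{-\lambda t},\,e^{\Lambda t}\|x(0)-\bar x\one\|\big\}
\end{equation}
for all $t\ge0$.
\end{theorem}
\begin{IEEEproof}
Both theorems are the case $\Delta=0$ of Theorem~\ref{th:robust}, which is proved in the appendix.
\end{IEEEproof}

The two bounds in \eqref{eq:conv} also give Lyapunov stability: for $\|x(0)\|\le R$, the largest disagreement along the trajectory tends to zero with the initial disagreement.

\begin{remark}[Overshoot]\label{re:over}
{\rm Suppose that $\tau_j\ge\tau$ for all $j$. Under any rule, $x(\tau)=(I-\tau L)x(0)$. If $x(0)$ is the $i$th unit vector, then $x_i(\tau)=1-\tau d_i$. So for $\tau>1/d_i$ no rule keeps the states within the range of their initial values, and the overshoot grows at least linearly in $\tau$. The threshold $1/d_i$ thus limits convergence without overshoot, but not convergence itself.}
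\end{remark}

\subsection*{Fixed-Time Consensus}

With exact timing and more memory, the agents can compute the displacement that leads to consensus and carry it out in one steering step. Time is divided into stages $n=16,32,64,\dots$. The first begins at $t=64$, and stage $n$ lasts $4n^2+n^7$ seconds. Agent $i$ is silent in stage $n$ if $\tau_i>n$. Otherwise it acts as follows, with time measured from the start of the stage.
\begin{enumerate}
\item It broadcasts at times $0,2n,4n,\dots,4n^2$, omitting any broadcast at which $x_i=\hat x_i$. For $0\le k\le2n$ it forms
\[
\alpha_k=(2n)^{-k}\sum_{l=0}^k(-1)^l\binom kl x_i(2nl).
\]
\item It finds the least-squares solution $\beta$ of least norm of
\begin{equation}\label{eq:hankel}
\alpha_k=\sum_{j=1}^n\beta_j\alpha_{k+j},\qquad1\le k\le n.
\end{equation}
It then computes $a_i=\alpha_0-\sum_{j=1}^n\beta_j\alpha_j$ and
\begin{align*}
h_i&=\beta_1(\alpha_0-a_i)+\textstyle\sum_{j=2}^n\beta_j\alpha_{j-1},\\
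g_i&=h_i-\textstyle\int_0^{4n^2}(\hat x_i-a_i)\,dt,\\
\rho_i&=|x_i(4n^2)-a_i|.
\end{align*}
\item It sets $s=0$ at time $4n^2$. It broadcasts at most once in $2n<s<2n+1$: at $s=2n+1/(1+\rho_i)$ if $\rho_i>0$, or on hearing an out-neighbor in that interval, whichever comes first. If it does so at $s=2n+\sigma$, it then follows \eqref{eq:steer} with $c=a_i+n^3(1/\sigma-1)$.
\end{enumerate}

\begin{theorem}[Fixed-Time Convergence]\label{th:fixed}
Let $\mathcal G$ be strongly connected. For any periods, this rule satisfies \eqref{eq:miet}. There is a $C$, depending only on $L$, such that for every initial state $x(t)=\bar x\one$ for all $t\ge t^*=C(1+\tau_{\max})^7$. Each agent broadcasts at most $C(1+\tau_{\max})$ times in total, and $\|x(t)-\bar x\one\|\le e^{\Lambda t^*}\|x(0)-\bar x\one\|$ for all $t$.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection*{Necessity of Strong Connectivity}

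Let $\mathcal R$ be the set of vertices that can be reached from every vertex. If $\mathcal R$ is empty, there are two disjoint groups of agents, each hearing nobody outside itself, and consensus is impossible. If $\mathcal R$ contains every vertex, then $\mathcal G$ is strongly connected.

In the remaining case, let $F$ be the complement of $\mathcal R$ and let $L_F$ be the principal submatrix of $L$ indexed by $F$. Every vertex has a path to $\mathcal R$, so $L_F$ is invertible and $b=L_F^{-1}\one$ is positive. Its entry $b_i$ is the mean time that the Markov chain with generator $-L$ takes to reach $\mathcal R$ from $i$.

\begin{theorem}[Obstruction]\label{th:neg}
Let $\mathcal R$ and $F$ be nonempty, and let $\tau_i>2b_i$ for all $i\in F$. If $x(0)\neq0$ vanishes on $\mathcal R$, then $x$ is unbounded for every choice of broadcast times satisfying \eqref{eq:miet}.
\end{theorem}
\begin{IEEEproof}
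See the appendix.
\end{IEEEproof}

Hence \emph{consensus is achievable for all minimum periods if and only if the digraph is strongly connected}. The factor $2$ cannot be lowered. A single follower of a stationary leader has $b_i=1/d_i$, and it converges under any fixed period below $2/d_i$.

\section{Robustness}\label{se:robust}

As in \cite{BN}, we consider additive disturbances and late detection of events. Since our agents rely on timers, we also allow these to drift. We say that the \emph{timing error is at most $\Delta$} if the following hold.
\begin{itemize}
\item Each broadcast takes place at most $\Delta$ seconds after the agent decides on it, and carries the state at the moment it takes place.
\item Each timer runs at a rate in $[1-\Delta,1+\Delta]$.
\end{itemize}
The delays and rates are otherwise arbitrary. In Table~\ref{tab:alg} and in \eqref{eq:steer}, the stated times are now the times of the decisions, read on the agent's own timer.

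\begin{theorem}[Robust Convergence with Arbitrary MIET]\label{th:robust}
Let the agents run the algorithm in Table~\ref{tab:alg} with timing error at most $\Delta$.
\begin{enumerate}
\item[(i)] If $\Delta\le1/4$, then \eqref{eq:miet} holds, even when arbitrary locally integrable disturbances are added to $\dot x$.
\item[(ii)] If $\mathcal G$ is strongly connected, there is a $\Delta^*>0$, depending only on $L$ and $\tau_{\max}$, such that in the absence of disturbances the conclusion of Theorem~\ref{th:conv} holds for all $\Delta\le\Delta^*$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{remark}[Size of the Constants]
{\rm Convergence in (ii) is exact, and $\Delta^*$ does not depend on the initial state. However, our $\Delta^*$ and $\lambda$ are extremely small and $M_R$ is extremely large. When $\tau_i<1/d_i$ for all $i$, the algorithm of \cite{BN}, which has an explicit delay tolerance and needs no votes, is the practical choice.}
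\end{remark}

\section{Example}

The mechanism can be followed by hand. Take two agents with $w_{12}=w_{21}=1$ and $x(0)=(1,-1)$, and a common period $\tau>1$, outside the range of \cite{BN}. Synchronous periodic sampling diverges, since each step multiplies $x$ by a factor of at most $1-2\tau<-1$.

Instead, let only agent 2 broadcast at time $\tau$. It sends $2\tau-1$, after which $\dot x_1=2\tau-2>0$. Let agent 1 broadcast when $x_1$ reaches $2\tau$. The held values now differ by one, so $\dot x_1=-1$. After a further $2\tau$ seconds we have $x_1=x_2=0$. Both agents broadcast this value and stop. Every inter-event time is at least $\tau$.

\section{Conclusions}

On a strongly connected digraph, the choice of broadcast times alone suffices for consensus, however slow the agents are and without any global knowledge. On every other digraph it does not. We have not determined the best overshoot, convergence rate or timing tolerance for given periods. In particular, we do not know whether a fully distributed rule can match the linear lower bound in Remark~\ref{re:over}.

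\appendices
\section{Proofs}

We first give a growth bound and two lemmas, and then prove Theorems~\ref{th:robust}, \ref{th:fixed} and \ref{th:neg}.

\subsection{Preliminary Results}

For $a\in\mathbb R$ let
\[
E_a(t)=\max\{\|x(t)-a\one\|,\ \|\hat x(t^-)-a\one\|\},
\]
with $\hat x(0^-)=x(0)$ at the initial time. For any broadcast times and any $t\ge t_0$,
\begin{equation}\label{eq:growth}
E_a(t)\le e^{\Lambda(t-t_0)}E_a(t_0).
\end{equation}
Indeed, $\hat x_i(t^-)$ is either $\hat x_i(t_0^-)$ or a value taken by $x_i$ on $[t_0,t)$. Hence $S(t)=\sup_{[t_0,t]}E_a$ satisfies $S(t)\le E_a(t_0)+\Lambda\int_{t_0}^tS$, and Gr\"onwall's inequality applies.

In what follows $\mathcal G$ is strongly connected, except in the proofs of Theorems~\ref{th:robust}(i) and~\ref{th:neg}. Constants are chosen in this order.
\begin{itemize}
\item The letter $C$ denotes constants that depend only on $L$. ``For large $n$'' means for $n$ above such a constant.
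\item We let $n^*$ be the least power of two that is at least $\max\{16,N,\Lambda,\tau_{\max}\}$ and for which the finitely many statements made below for large $n$ hold. Thus $n^*\le C(1+\tau_{\max})$.
\item The letter $K$ and the constants in $O(\cdot)$ depend only on $L$ and $n^*$. Finally, $\Delta^*$ is chosen so small that the $O(\Delta)$ terms fit within the margins left in the estimates, and $\Delta\le\Delta^*$.
\end{itemize}
Within a round, $t$ is measured from the moment at which the first agent starts it, and $\xi=x(0)$ is the state at that moment.

\begin{lemma}[Coordination]\label{lem:coord}
In every round with $n\le n^*$, all agents hold the same $n,a,\rho,m$ and mode, and all timers satisfy $s=t+O(\Delta)$. All agents obtain the same $q$. If some agent is not ready, then $q=0$. If all are ready, then $q=\min_iq_i$, and each agent broadcasts at a time $O(\Delta)$ and at a time $2n+q+O(\Delta)$.
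\end{lemma}
\begin{IEEEproof}
We use induction on the rounds. The timers agree initially. A vote with $q\ne0$ sets them all to one value within $N\Delta$ seconds, since the first decision is relayed along paths of fewer than $N$ edges. From either of these moments until the next vote with $q\neq0$ there pass at most part of one round, $\log_2n^*$ restart rounds, and part of another round. This is a bounded time, so up to that vote the timers agree to $O(\Delta)$, uniformly over the rounds. In particular, at $s=1$ an agent has just heard exactly its ready out-neighbors.

Suppose that all agents are ready, and let $q'=\min_iq_i$. The first decision in the vote is made at some agent's own deadline, so none is made before $2n+q'-O(\Delta)$. An agent with digit $q'$ decides by $2n+q'+O(\Delta)$, and all others follow within $N\Delta$ seconds. Every agent therefore reads $q=q'$, and the reset moves its timer by $O(\Delta)$.

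Suppose instead that some agent is not ready. From a ready agent $i$, follow a shortest path to an agent that is not ready. The last ready agent on this path has digit $0$, and its broadcast is relayed back to $i$ through ready agents. So $i$ decides at time $2n+O(\Delta)$ and reads $q=0$, the value taken by the agents that are not ready.

In both cases all agents make the same update.
\end{IEEEproof}

\begin{lemma}[Steering]\label{lem:steer}
Let $n=n^*$, $a\in\mathbb R$, $\rho>0$ and $c=a+n^3\rho$. Suppose that
\[
\|\xi-a\one\|\le2\rho,\qquad\|L\xi\|\ge\frac{\rho}{2n^3},\qquad\|g\|\le n^3\rho,
\]
and, if $\Delta>0$, that $\|\hat x(0^-)-a\one\|\le n^4\rho$. Let all timers satisfy $s=t+O(\Delta)$. Let every agent broadcast at a time $O(\Delta)$, again at a time $t_1+O(\Delta)$ for a common $t_1\in[2n,3n]$, and then only according to \eqref{eq:steer} until $T=n^7+O(\Delta)$. Then
\[
x(T)=\xi-Lg+O(\Delta\rho),\qquad\|\hat x(T^-)-a\one\|\le n^4\rho.
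\]
\end{lemma}
\begin{IEEEproof}
Translate and scale the states so that $a=0$ and $\rho=1$. Then $c=n^3$ and $|\bar x|\le2$. When $\Delta>0$, \eqref{eq:growth} bounds $x$, $\hat x$ and $\dot x$ by $K$ on $[0,T]$. So a timing error of $O(\Delta)$ changes a broadcast value, or an integral of $\hat x$, by $O(\Delta)$.

\emph{Step 1: the thresholds.} Put $\zeta=\xi-t_1L\xi$, so that $\|\zeta\|\le Cn$. From its second broadcast until it latches, agent $i$ holds $\zeta_i+O(\Delta)$. From $t_1$ until the first agent latches,
\begin{equation}\label{eq:drift}
x(t)=\zeta-(t-t_1)L\zeta+O(\Delta).
\end{equation}
As long as agent $i$ has not latched and $s\le n^6$, we have for large $n$
\[
|\eta_i|\le n^3+n^6(n^3+Cn)+O(\Delta)\le2n^9,
\]
and hence $|p_i-c|\le3n^2$. By \eqref{eq:drift}, $\|x\|\le Cn^2<c-3n^2$ on $[t_1,4n+1]$, so nobody decides to latch during that time. By continuity, every decision to latch is made with $x_i=p_i$. Consequently, while the window in \eqref{eq:steer} is open:
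\begin{itemize}
\item an agent that has not latched has $x_i\le c+4n^2$;
\item an agent that has latched holds a value in $[c-4n^2,c+4n^2]$.
\end{itemize}
We will also use the following consequence of \eqref{eq:oneside}:
\begin{equation}\label{eq:cap}
\max_ix_i\le2c\quad\Longrightarrow\quad\|x-\bar x\one\|\le3c/\pi_{\min}.
\end{equation}

\emph{Step 2: some agent latches.} Since $L\xi\in\pi^\perp$, inequality \eqref{eq:kappa} gives $\|L^2\xi\|\ge\|L\xi\|/\kappa$. For large $n$,
\[
\|L\zeta\|\ge\Big(\frac{2n}{\kappa}-1\Big)\|L\xi\|\ge\frac1{2\kappa n^2}.
\]
Suppose that nobody has latched by time $n^6/2$. At that time \eqref{eq:drift} gives $\|x-\bar x\one\|\ge n^4/(5\kappa)$, whereas \eqref{eq:cap} gives $\|x-\bar x\one\|\le3n^3/\pi_{\min}$. This is impossible for large $n$. So a first agent $j$ latches at some time $t_2\le n^6/2$.

\emph{Step 3: every agent latches.} Let $W=25\kappa/\pi_{\min}$ and $J=[t_2,t_2+W]$. For large $n$, the window in \eqref{eq:steer} is open for all agents throughout $J$. On $J$ all held values are at most $c+4n^2$. A latched agent therefore has $\dot x_i\le8n^2d_i\le4\Lambda n^2$. Hence, for large $n$, every agent satisfies
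\[
x_i\le c+4n^2(1+\Lambda W)\le2c\quad\text{on }J.
\]
Let $v=\int_J\hat x\,dt$. Then $Lv=x(t_2)-x(t_2+W)$, so \eqref{eq:cap} gives $\|Lv\|\le6c/\pi_{\min}$. By \eqref{eq:kappa},
\[
v_j-v_k\le12\kappa c/\pi_{\min}\quad\text{for every }k.
\]
If agent $k$ had not latched by the end of $J$, then for large $n$
\[
v_j-v_k\ge W(c-4n^2-Cn)\ge Wc/2>12\kappa c/\pi_{\min}.
\]
So every agent latches.

\emph{Step 4: the outcome.} Let agent $i$ decide to latch at timer reading $s_i$. It then holds $p_i(s_i)+O(\Delta)$, and \eqref{eq:eta} gives
\begin{align*}
\int_0^T(\hat x_i-c)\,dt&=g_i-\eta_i(s_i)+(n^7-s_i)(p_i(s_i)-c)+O(\Delta)\\
&=g_i+O(\Delta).
\end{align*}
The first conclusion follows from \eqref{eq:int}. The second holds because $c+4n^2\le n^4$.
\end{IEEEproof}

\subsection{Proofs of the Theorems}

\emph{Proof of Theorem~\ref{th:robust}(i)}

Whatever the states and the other agents do, a ready agent makes its decisions in a round at $s=0$, at some $s\in(2n-\frac12,2n+7]$, and, in a steering round, possibly at some $s\in[4n,n^6]$. After the reset in the vote, $s\le2n+7$. So after each decision its timer runs for at least $2n-7\ge1.5n$ before the next one. The corresponding broadcasts are at least $1.5n/1.25-0.25\ge n\ge\tau_i$ seconds apart.

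The first round in which an agent is ready is preceded only by restart rounds. It begins when the agent's timer has run for $64+4(n-16)=4n$, which covers the gap after $t^i_0=0$. \hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{th:robust}(ii)}

We first record what the tests imply in a round with $n\le n^*$. If all agents are ready and pass, then $\|\hat x(0^-)-a\one\|\le n^4\rho$. The tests take place at times $O(\Delta)$. By \eqref{eq:growth}, the number $X=\|\xi-a\one\|$ satisfies $X\le\theta\rho+O(\Delta)\max\{X,n^4\rho\}$. Therefore
\begin{equation}\label{eq:pass}
\|\xi-a\one\|\le\theta\rho+O(\Delta\rho),\qquad y=\xi+O(\Delta\rho),
\end{equation}
and at $s=1$ each agent sees $(L\hat x)_i=(L\xi)_i+O(\Delta\rho)$. This applies to every round with $q\ge2$.

\emph{Step 1: there is no restart with $n=n^*$.} Let $n=n^*$. All agents are ready, and $P=I-L/n$ is a stochastic matrix. Choose an integer $m_0$ such that $e^{-m_0L}$ has norm at most $1/4$ on $\pi^\perp$. Since $P^{m_0n}\to e^{-m_0L}$ as $n\to\infty$, the norm of $P^{m_0n}$ on $\pi^\perp$ is at most $1/2$ for large $n$. Hence, for large $n$ and $\|v\|\le1$,
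\begin{equation}\label{eq:mix}
\|LP^{n^2}v\|=\|P^{n^2}Lv\|\le2^{-\lfloor n/m_0\rfloor}\Lambda\le\frac1{4n^3}.
\end{equation}

Call a round \emph{centered} if $m=0$, $\|\xi-a\one\|\le\frac45\rho$ and all tests are passed. In search mode no agent chooses digit $0$, and by \eqref{eq:pass} the first round that does not widen is centered. It is therefore enough to show that a centered round begins a run of at most $n^2$ steering rounds, followed by a narrowing round and then by another centered round.

Normalize the centered round to $a=0$, $\rho=1$, and call its opening state $\xi^0$. We claim that after $m\le n^2$ steering rounds the next round opens with
\[
\xi=P^m\xi^0+O(\Delta),\qquad\|\hat x(0^-)\|\le n^4.
\]
This holds for $m=0$. If it holds for some $m\le n^2$, then $\|\xi\|\le\frac45+O(\Delta)$, so all tests are passed and $q\ge2$. If $q=2$, then $\|L\xi\|\ge1/(2n^3)$, which by \eqref{eq:mix} forces $m<n^2$. Lemma~\ref{lem:steer}, with $g=\xi/n+O(\Delta)$, then gives the claim for $m+1$.

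So a narrowing round occurs with $m\le n^2$. In it $\|L\xi\|\le2/n^3$, and \eqref{eq:kappa} gives $\|\xi-\bar x\one\|\le2\kappa/n^3$. Let $t_1=2n+q$. Up to $O(\Delta)$, the round ends with
\[
\hat x=(I-t_1L)\xi,\qquad x=(I-(4n-t_1)L)(I-t_1L)\xi.
\]
Both vectors are within $C/n$ of $\bar x\one$. The new center is within $1/4$ of $y_j$, where $j$ is an agent with the winning digit, and so within $1/4+C/n$ of $\bar x$. For large $n$, all entries of $x$ and $\hat x$ are thus within $0.3$ of the new center. The new radius is $1/2$, so the next round is centered.

\emph{Step 2: convergence.} By Step 1, $n\le n^*$ forever and there are at most $\log_2n^*$ restarts. The value of $n$ may stop below $n^*$, and the following argument covers that case too. Let $\varepsilon$ be the value of $E_a/\rho$ at the opening of a round and $\varepsilon^+$ its value at the next opening. We use \eqref{eq:growth} in each case.
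\begin{itemize}
\item In a restart round, $\varepsilon^+\le K\varepsilon$.
\item In a steering or narrowing round, $\varepsilon^+\le K$, by \eqref{eq:pass}.
\item In a widening round all agents are ready, so $\Lambda\le n$ and $\varepsilon^+\le e^{n(4n+1)-5n^2}\varepsilon\le\varepsilon/2$. Such a round requires $\varepsilon\ge1/2$, since otherwise all tests are passed.
\end{itemize}
It follows that $\varepsilon\le K(1+R)$ in every round. Widening happens only in search mode, so the widening rounds form at most one consecutive block for each value of $n$. Their total number is therefore bounded in terms of $L$, $n^*$ and $R$.

The counter $m$ allows at most $n^2+1$ consecutive steering rounds. So, with a bounded number of exceptions, every $(n^*)^2+2$ consecutive rounds include one that halves $\rho$. A round lasts at most $(n^*)^7+1$ seconds. Measuring $t$ from the initial time again, $\rho$ is at most a constant times $e^{-\lambda t}$, where the constant depends only on $L$, $n^*$ and $R$, and
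\[
\lambda=\frac{\ln2}{((n^*)^2+2)((n^*)^7+1)}.
\]
Throughout each round, $\|x-a\one\|\le K\varepsilon\rho$ by \eqref{eq:growth}, and $|\bar x-a|\le\|x-a\one\|$. This proves the first bound in \eqref{eq:conv}, after enlarging $M_R$ to cover the initial wait. The second is \eqref{eq:growth} with $a=\bar x$. \hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{th:fixed}}

Stage $n$ starts after time $n$. A broadcast made in it is followed by at least $2n-1$ seconds of silence from the same agent. An agent takes part only if $\tau_i\le n$, so \eqref{eq:miet} holds.

Consider stage $n=n^*$, in which all agents take part. Let $\xi^0$ be its opening state. Then $x(2nl)=(I-2nL)^l\xi^0$ for $l\le2n$, so agent $i$ obtains $\alpha_k=(L^k\xi^0)_i$. Let $L_0$ be the restriction of $L$ to $\pi^\perp$, let $z=\xi^0-\bar x\one$, and put $\gamma_k=(L_0^kz)_i$ for $k\in\mathbb Z$. Then $\gamma_k=\alpha_k$ for $1\le k\le 2n$, and $\gamma_0=\alpha_0-\bar x$.

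As $L_0$ is invertible, the Cayley--Hamilton theorem shows that every integer power of $L_0$ is a linear combination of $L_0,\dots,L_0^{N-1}$. Applied to the power $0$, this shows that \eqref{eq:hankel} has an exact solution. For any exact solution,
\[
\gamma_k-\sum_{j=1}^n\beta_j\gamma_{k+j}=\Big(L_0^k\Big(I-\sum_{j=1}^n\beta_jL_0^j\Big)z\Big)_i
\]
vanishes for $1\le k\le N-1$, and hence for all $k\in\mathbb Z$. Taking $k=0$ gives $a_i=\bar x$. Taking $k=-1$ gives $h_i=(L_0^{-1}z)_i$.

Let $\xi=x(4n^2)$. By \eqref{eq:int},
\[
\xi-\bar x\one=Lh-L\int_0^{4n^2}(\hat x-\bar x\one)\,dt=Lg.
\]
The sampling so far in this stage is synchronous, so $\pi^T\hat x=\bar x$ and $g\in\pi^\perp$. Put $\rho=\max_i\rho_i=\|\xi-\bar x\one\|$. If $\rho=0$, then $x=\hat x=\bar x\one$ already.

Otherwise, all agents broadcast at $s=2n+1/(1+\rho)$ and obtain $c=\bar x+n^3\rho$. By \eqref{eq:kappa}, $\|L\xi\|\ge\rho/\kappa$ and $\|g\|\le\kappa\rho$. For large $n$, Lemma~\ref{lem:steer} applies with $a=\bar x$ and $\Delta=0$. The stage therefore ends with $x=\xi-Lg=\bar x\one$, and the first broadcasts of the next stage set $\hat x=\bar x\one$.

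From then on the state is constant. In every later stage $\alpha_k=0$ for $k\ge1$, so $\beta=0$ and $\rho_i=0$, and nobody broadcasts. Consensus is reached by time $2(n^*)^7$, and stage $n$ uses at most $2n+3$ broadcasts per agent. Since $n^*\le C(1+\tau_{\max})$, the bounds on the time and on the number of broadcasts follow. The last bound is \eqref{eq:growth}. \hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{th:neg}}

Agents in $\mathcal R$ hear only agents in $\mathcal R$, so they remain at $0$. Let $u=L_F^{-1}x_F$, where $x_F$ collects the states in $F$. Then $\dot u_i=-\hat x_i$ for $i\in F$. Suppose that $x$ is bounded, and put
\[
\mu=\sup_{t\ge0}\max_{i\in F}\frac{|u_i(t)|}{b_i}\in(0,\infty).
\]
Each $u_i$ is affine between the broadcasts of agent $i$. Being bounded, it is constant after the last broadcast, if there is one. So for every $\delta>0$ there are an agent $i\in F$ and one of its broadcast times $t$ with $|u_i(t)|\ge(\mu-\delta)b_i$. By symmetry we may assume that $u_i(t)\ge(\mu-\delta)b_i$. Since $u_j\le\mu b_j$ for all $j\in F$ and $L_Fb=\one$,
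\[
x_i(t)=d_iu_i(t)-\sum_{j\in F}w_{ij}u_j(t)\ge\mu-\delta d_ib_i.
\]
This value is held for at least $\tau_i$ seconds, so
\[
u_i(t+\tau_i)\le\mu b_i-\tau_i(\mu-\delta d_ib_i).
\]
Because $F$ is finite and $\tau_i>2b_i$ on $F$, the right side is less than $-\mu b_i$ once $\delta$ is small enough. This contradicts the definition of $\mu$. \hfill$\blacksquare$

\end{document}
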